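# Energy level statistics in disordered systems beyond the spectral determinant: from metallic grains to localized wires

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the two-point level correlation function of a closed disordered conductor without time reversal symmetry, within the supersymmetric nonlinear $\sigma$ model. For a wire of arbitrary length and cross-section profile we obtain this function exactly, at every energy difference and every value of the dimensionless conductance $g$. The formula covers the whole crossover from Wigner–Dyson to Poisson statistics, and gives the strength of level repulsion in elementary functions. For a metallic sample of arbitrary shape we derive an expression with error $O(1/g^4)$ from the quantum to the diffusive regime, where the previous error was $O(1/g^3)$. The entire $1/g^3$ correction to the Andreev–Altshuler formula is a shift in the phase of the oscillations.

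## I. Introduction

The energy levels of a disordered conductor are correlated in a way that depends very little on the sample. At times long compared with the diffusion time only symmetry matters, and a good metal has the level statistics of a Gaussian random matrix ensemble [1–3]. The size of the sample enters through the dimensionless conductance $g=D/(L^2\Delta)$, where $D$ is the diffusion constant, $L$ the length and $\Delta$ the mean level spacing. As $g$ decreases, deviations from universality grow until the states localize and the levels become independent. The simplest quantity that follows this change is

$$
R(s)=\Delta^2\langle\rho(E)\rho(E+s\Delta)\rangle ,\tag{1.1}
$$

where $\rho$ is the density of states.

For $g\gg1$, Altshuler and Shklovskii [4] found the smooth part of $R(s)$. The oscillating part was obtained by Kravtsov and Mirlin (KM) [5] for $s\ll g$ and by Andreev and Altshuler (AA) [6] for $s\gg1$. Mae and Iida (MI) [7] joined the two ranges. By integrating exactly over the homogeneous mode, they showed that in the unitary class the AA formula holds at all $s$ with an error $O(1/g^3)$. Later extensions, such as those to chiral systems [8] and to a long-range model [9], also stop at the spectral determinant.

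Beyond the metallic regime, the natural system is a wire, for which the $\sigma$ model reduces to a transfer-matrix equation [10]. Altland and Fuchs [11] computed $R(s)$ by solving this equation numerically. Skvortsov and Ostrovsky [12] found its stationary solution. From it Micklitz [13] obtained the leading term of $R(s)-1$ for wires much longer than the localization length, and left the correlations of close levels at intermediate lengths as an open problem. For band matrices in the same crossover, Shcherbina [14] calculated the correlator of two characteristic polynomials. Ghosal and Remy [15] recently constructed the limiting point process on a ring by means of stochastic differential equations. To our knowledge, no formula for $R(s)$ across the crossover has been given.

This paper goes beyond these results in two ways, both for the unitary class.

1. For a wire we remove the expansion in $1/g$ altogether. The result, Eq. (6.1), is exact for all $g$ and $s$.
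2. For a sample of any shape we carry the zero-mode integration of MI to all orders and evaluate the complete $1/g^3$ term, Eq. (6.4).

The first result is an integral of a bosonic times a fermionic partition function. Such a factorization is known in zero dimensions, where Splittorff and Verbaarschot [16] traced it to the Toda lattice equation. Pairs of compact and noncompact Brownian paths, which we use to express the two factors, also occur in Han's work on non-Hermitian band matrices [17].

## II. Model and method

We use the $\sigma$ model [2] in the normalization of Ref. [7]. Let $z=i\pi(s+i0)$, and let a bar denote the average over the volume $V$. Then

$$
R(s)=\frac1{16}\,\mathrm{Re}\int dQ\,e^{-S}\,(\mathrm{str}\,k\Lambda\overline Q)^2,\qquad
S=\frac{\pi D}{4\Delta}\,\overline{\mathrm{str}(\nabla Q)^2}+\frac z2\,\mathrm{str}\,\Lambda\overline Q .\tag{2.1}
$$

Here $Q$ is a $4\times4$ supermatrix conjugate to $\Lambda=\mathrm{diag}(1,1,-1,-1)$, and $k=\mathrm{diag}(1,-1,1,-1)$. The eigenvalues $\pm1$ of $\Lambda$ label the retarded and advanced blocks. Those of $k$ label the fermionic ($F$) and bosonic ($B$) entries, and $\mathrm{str}\,M=\mathrm{tr}\,kM$.

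We separate a homogeneous rotation, the zero mode, by writing

$$
Q(\mathbf r)=T^{-1}\tilde Q(\mathbf r)T,\qquad T=\hat TU,\qquad U=\mathrm{diag}(v_1,v_2).\tag{2.2}
$$

In Efetov's polar coordinates the anticommuting variables are contained in

$$
v_1=\exp\begin{pmatrix}0&\eta_1\\-\eta_1^*&0\end{pmatrix},\qquad
v_2=\exp i\begin{pmatrix}0&\eta_2\\-\eta_2^*&0\end{pmatrix}.
$$

The diagonal blocks of both $\hat T^{-1}\Lambda\hat T$ and $\hat T\Lambda\hat T^{-1}$ are $\pm\,\mathrm{diag}(\lambda_F,\lambda_B)$. We abbreviate

$$
u=\lambda_B-\lambda_F,\qquad \int d^2\lambda=\int_1^\infty d\lambda_B\int_{-1}^1d\lambda_F .
$$

The decomposition (2.2) is fixed by one of two conditions:

- (i) $\tilde Q=\Lambda$ at a chosen point;
- (ii) $\overline{\tilde Q}$ commutes with $\Lambda$.

We use (i) for the wire and (ii) for a general sample. Condition (ii) is the analogue of aligning the zero mode with the total magnetization [18], and it makes the block diagonalization of MI exact. In both cases global invariance gives $dQ=dT\,d\tilde Q$, with $d\tilde Q$ independent of $T$. We write $[\dots]_T=\int d\tilde Q\,e^{-S}(\dots)$.

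The integral over $T$ follows the standard rule [2,3]. It equals the value of the integrand at $T=1$, plus a constant times the integral, with measure $d^2\lambda/u^2$, of the coefficient of $\eta_1\eta_1^*\eta_2\eta_2^*$.

To find this coefficient, let $X=U^{-1}MU$ and $X'=U^{-1}M'U$ each stand for $Q(\mathbf r)$ or $\overline Q$. The action does not contain $U$, and

$$
\mathrm{str}\,k\Lambda X=\mathrm{str}\,v_1kv_1^{-1}M_{11}-\mathrm{str}\,v_2kv_2^{-1}M_{22}.
$$

The coefficient of $\eta_j\eta_j^*$ in $v_jkv_j^{-1}$ is a multiple of the unit matrix. Since $\mathrm{str}\,M=0$, we also have $\mathrm{str}\,M_{11}=-\mathrm{str}\,M_{22}=\frac12\mathrm{str}\,\Lambda X$. Therefore

$$
\frac1{16}\int dQ\,e^{-S}\,\mathrm{str}\,k\Lambda X\;\mathrm{str}\,k\Lambda X'
=\frac1{16}\big[\mathrm{str}\,k\Lambda X\;\mathrm{str}\,k\Lambda X'\big]_{T=1}
+\frac18\int\frac{d^2\lambda}{u^2}\big[\mathrm{str}\,\Lambda X\;\mathrm{str}\,\Lambda X'\big]_T .\tag{2.3}
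$$

We define $C(z)$ by writing the integral in (2.1), with its factor $1/16$, as $1+C/2$. The constant $1/8$ in (2.3) is the one that gives the known result $C^0$ for a homogeneous field:

$$
R=1+\tfrac12\,\mathrm{Re}\,C,\qquad C^0=\int d^2\lambda\,e^{zu}=\frac{1-e^{2z}}{z^2}.\tag{2.4}
$$

## III. Changing the variables in the transfer-matrix equation

Consider a quasi-one-dimensional wire with reflecting ends. We label a cross section by the fraction $x\in[0,1]$ of the states lying to its left. The gradient term of the action is then

$$
\int_0^1\frac{dx}{8c(x)}\,\mathrm{str}(\partial_xQ)^2 .
$$

Here $c(x)\,dx$ is the length of an element in units of the local localization length $\xi=2\pi\nu D$, and $\nu$ is the density of states per unit length. We allow any positive, bounded, piecewise continuous $c(x)$. A uniform wire has

$$
c=\frac L\xi=\frac1{2\pi g}.\tag{3.1}
$$

Since $C$ is analytic for $\mathrm{Re}\,z<0$, we may take $z$ real and negative and continue at the end.

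We apply (2.3) with condition (i) at the point $x$, choosing $X=Q(x)$ and $X'=\overline Q$. At $T=1$ the weight is invariant under separate superrotations of the retarded and advanced blocks. The Parisi–Sourlas–Efetov–Wegner theorem then gives $[\tilde Q]_{T=1}=\Lambda$, which is the usual statement that the mean density of states is not renormalized. The first term of (2.3) is thus 1.

In the second term, $\mathrm{str}\,\Lambda X=-2u$, and $\mathrm{str}\,\Lambda X'$ is produced by $-2\partial_z$. Averaging over $x$, we get

$$
C=\partial_zG,\qquad G=\int_0^1dx\int\frac{d^2\lambda}{u}\,Y_x^<Y_x^> ,\tag{3.2}
$$

where $Y^<_x$ and $Y^>_x$ are the functional integrals over the parts of the wire to the left and right of $x$. They obey the transfer-matrix equations [2,10]

$$
\partial_xY^<_x=(c\mathcal L+zu)Y^<_x,\qquad -\partial_xY^>_x=(c\mathcal L+zu)Y^>_x,\qquad Y^<_0=Y^>_1=1,\tag{3.3}
$$

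$$
\mathcal L=u^2\left[\partial_{\lambda_B}\frac{\lambda_B^2-1}{u^2}\partial_{\lambda_B}+\partial_{\lambda_F}\frac{1-\lambda_F^2}{u^2}\partial_{\lambda_F}\right].
$$

The required solutions are regular, bounded, and equal to 1 at $u=0$. For constant $c$, Eqs. (3.2) and (3.3) are the starting point of Refs. [11,13].

Introduce the operators

$$
\mathcal L_B=\partial_{\lambda_B}(\lambda_B^2-1)\partial_{\lambda_B},\qquad
\mathcal L_F=\partial_{\lambda_F}(1-\lambda_F^2)\partial_{\lambda_F}.
$$

Direct differentiation gives

$$
(\mathcal L_B+\mathcal L_F)\frac1u=-\frac{2(\lambda_B+\lambda_F)}{u^2}+\frac{2(\lambda_B^2-\lambda_F^2)}{u^3}=0 .
$$

This implies the known identity [12,19]

$$
\mathcal L(uf)=u(\mathcal L_B+\mathcal L_F)f .\tag{3.4}
$$

The equation for $Y/u$ is therefore separable. Its initial value $1/u$, however, is singular and is not a product. We use instead the variable $(Y-1)/u$. It starts from zero and obeys the same separable equation with the *constant* source $z$, and a constant does factorize.

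Let $\psi_B$ and $\psi_F$ equal 1 at $x=a$, and let them evolve away from $a$ in both directions according to

$$
\frac{\partial\psi_B}{\partial|x-a|}=\big[c(x)\mathcal L_B+z\lambda_B\big]\psi_B,\qquad
\frac{\partial\psi_F}{\partial|x-a|}=\big[c(x)\mathcal L_F-z\lambda_F\big]\psi_F .\tag{3.5}
$$

With $\Psi_{ax}=\psi_B\psi_F$, the solutions of (3.3) are

$$
Y^<_x=1+zu\int_0^xda\,\Psi_{ax},\qquad Y^>_x=1+zu\int_x^1db\,\Psi_{bx}.\tag{3.6}
$$

This is verified by substitution, using (3.4) and $\mathcal L1=0$. Boundedness and uniqueness are shown in Appendix A. The integrand of (3.2) becomes

$$
\frac{Y_x^<Y_x^>}{u}=\frac1u+z\int_0^1da\,\Psi_{ax}+z^2u\int_0^xda\int_x^1db\,\Psi_{ax}\Psi_{bx}.\tag{3.7}
$$

The denominator $u$ now survives only in a term that is independent of the wire.

## IV. Integration over the zero-momentum mode

### A. Wire

The operators $\mathcal L_F$ and $\mathcal L_B$ are the radial Laplacians on the unit sphere and on the hyperbolic plane. We realize the latter as the upper sheet of $\mathbf n\cdot\mathbf n=1$, with signature $(+,-,-)$.

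Let $\mathbf n_F(y)$ and $\mathbf n_B(y)$ be independent Brownian motions on these surfaces, with generator $c(y)\nabla^2$. Both are run in the two directions from $y=x$, and $\mathbb E$ denotes the average over them. Put $\lambda_\alpha(y)=\mathbf e_\alpha\cdot\mathbf n_\alpha(y)$, where $\alpha=B,F$ and $\mathbf e_\alpha$ is a fixed unit vector. The Feynman–Kac formula for (3.5) gives

$$
\Psi_{ax}\Psi_{bx}=\mathbb E\exp\left[z\int_a^bu(y)\,dy\right],\qquad a\le x\le b,\tag{4.1}
$$

with $\lambda_\alpha(x)=\lambda_\alpha$.

The area element on either surface is $2\pi\,d\lambda_\alpha$, and the heat kernels are symmetric. Integrating over the position at $x$ therefore gives a measure on paths that does not depend on $x$. It follows that

$$
I_{ab}=\int d^2\lambda\,\Psi_{ax}\Psi_{bx}\quad\text{is independent of }x,\qquad
\partial_zI_{ab}=\int_a^bdx\int d^2\lambda\;u\,\Psi_{ax}\Psi_{bx}.\tag{4.2}
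$$

We now insert (3.7) in (3.2) and subtract the same expression at $c=0$, marked by a superscript 0. The term $1/u$ cancels, and the remaining integrals converge absolutely (Appendix A).

The second term of (3.7) gives $2zI_{ab}$, with one half from each ordering of $a$ and $x$. The third gives $z^2\partial_zI_{ab}$. Their sum is a total derivative:

$$
G-G^0=\iint_{0<a<b<1}da\,db\;\partial_z\big[z^2(I_{ab}-I^0_{ab})\big].\tag{4.3}
$$

With $t=b-a$ we have $z^2I^0_{ab}=(1-e^{2zt})/t^2$, so that

$$
\iint_{a<b}da\,db\;\partial_z^2(z^2I^0_{ab})=-4\int_0^1dt\,(1-t)e^{2zt}=C^0+\frac2z .
$$

Differentiating (4.3) once more, we obtain

$$
C=-\frac2z+\iint_{a<b}da\,db\;\partial_z^2\,(z^2I_{ab}).\tag{4.4}
$$

The quantity $I_{ab}=I_BI_F$ is a product of a bosonic and a fermionic integral, and both can be done. Define

$$
\mathbf N_\alpha=\int_a^b\mathbf n_\alpha(y)\,dy,\qquad r_\alpha=\sqrt{\mathbf N_\alpha\cdot\mathbf N_\alpha}.\tag{4.5}
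$$

Scalar products of unit vectors are at most 1 on the sphere and at least 1 on the hyperboloid. Hence $r_F\le t\le r_B$.

The exponent in (4.1) is $z(\mathbf e_B\cdot\mathbf N_B-\mathbf e_F\cdot\mathbf N_F)$. The average (4.1) depends on $\mathbf e_\alpha$ and $\mathbf n_\alpha(x)$ only through their scalar product. We may therefore fix $\mathbf n_\alpha(x)$ and integrate over $\mathbf e_\alpha$ instead. For each path we take the polar axis along $\mathbf N_\alpha$, and find

$$
I_B=\mathbb E\int_1^\infty d\lambda\,e^{zr_B\lambda}=-\mathbb E\,\frac{e^{zr_B}}{zr_B},\qquad
I_F=\mathbb E\int_{-1}^1d\lambda\,e^{-zr_F\lambda}=\mathbb E\,\frac{2\sinh zr_F}{zr_F}.\tag{4.6}
$$

Consequently

$$
\partial_z^2(z^2I_{ab})=-\mathbb E\,\frac{1}{r_Br_F}\Big[v^2e^{zv}\Big]_{v=r_B-r_F}^{v=r_B+r_F}.\tag{4.7}
$$

By the mean value inequality, the modulus of (4.7) is at most $8(1+|z|\,\mathbb E\,r_B)$ for $\mathrm{Re}\,z\le0$. This bound is finite by Appendix A. It justifies both the differentiation of (4.3) and the continuation of (4.4) to real $s$.

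### B. Sample of arbitrary shape

We now take $g\gg1$ and impose condition (ii). Only the diagonal blocks of $\hat T\Lambda\hat T^{-1}$ then enter the action. Its energy term is $\frac12\mathrm{str}\,\hat z\Lambda\overline{\tilde Q}$, where $\hat z=\mathrm{diag}(z_F,z_B,z_F,z_B)$ and $z_\alpha=z\lambda_\alpha$. We write

$$
[1]_T=\mathcal Y(z_B,z_F)=e^{z_B-z_F+w(z_B,z_F)},\tag{4.8}
$$

where $w$ is the sum of the connected vacuum diagrams of the non-zero modes.

Let $\phi_n$ be the real orthonormal eigenfunctions of $-(D/\Delta)\nabla^2$, with reflecting or periodic boundary conditions, and let $\epsilon_n$ be the eigenvalues. The propagators are $(2\pi\epsilon_n-z_\alpha-z_\beta)^{-1}$ with $n\ne0$, and $\epsilon_n$ is proportional to $g$. Two properties of $w$ hold to all orders.

First, the action is $g$ times a functional that depends only on $z_B/g$ and $z_F/g$. The $l$-loop term $w_l$ is thus $g^{1-l}$ times a function of these ratios. This function is smooth for all imaginary arguments, including zero, because no propagator becomes singular.

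Second, all vertices are products of supertraces (Appendix B), and each propagator carries one retarded and one advanced index line. Every diagram therefore has at least two closed index lines. The sum over the index of a closed line is the difference of one function taken at $z_B$ and at $z_F$, so it supplies a factor $z_B-z_F$.

These two properties allow us to write

$$
e^w=1+(z_B-z_F)^2\,\Phi(z_B,z_F).\tag{4.9}
$$

Here $\Phi=O(1/g^2)$ is smooth, and each derivative $\partial_\alpha=\partial/\partial z_\alpha$ costs a further factor $1/g$.

We apply (2.3) with $X=X'=\overline Q$. Its first term is

$$
\tfrac14\,\partial_j^2\,\mathcal Y(z+j,z-j)\big|_{j=0}=1+2\Phi(z,z).
$$

Its second term is $\frac12\int d^2\lambda\,u^{-2}\,\partial_z^2\mathcal Y(z\lambda_B,z\lambda_F)$. The factor $(z_B-z_F)^2=z^2u^2$ in (4.9) cancels the singular measure, leaving

$$
C=C^0+4\Phi(z,z)+\partial_z^2\left[z^2\int d^2\lambda\;e^{zu}\,\Phi(z\lambda_B,z\lambda_F)\right].\tag{4.10}
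$$

Define $\hat\Phi=(1+\partial_B)^{-1}(1-\partial_F)^{-1}\Phi$, with the inverses expanded as geometric series. This is an expansion in $1/g$ whatever the size of $s$. Since

$$
e^{z_B-z_F}\Phi=-\partial_B\partial_F\big(e^{z_B-z_F}\hat\Phi\big),
$$

the bracket in (4.10) equals $\hat\Phi(z,z)-e^{2z}\hat\Phi(z,-z)$.

On these two terms $\partial_z^2$ acts as $(\partial_B+\partial_F)^2$ and $(2+\partial_B-\partial_F)^2$, respectively. The second operator exceeds the first by $4(1+\partial_B)(1-\partial_F)$. Hence, to all orders in $1/g$,

$$
C=C^0+4\big[\Gamma(z,z)-e^{2z}\Gamma(z,-z)\big],\qquad
\Gamma=\Phi+\tfrac14(\partial_B+\partial_F)^2\hat\Phi .\tag{4.11}
$$

The correction to $C^0$ contains no inverse power of $z$, so the expansion is uniform down to $s=0$. Because $\Gamma=\Phi+O(1/g^4)$, we conclude that

$$
C=\frac1{z^2}+4\Phi(z,z)-\frac{e^{2z+w(z,-z)}}{z^2}+O(1/g^4).\tag{4.12}
$$

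The term $w_l$ enters $\Phi$ at order $g^{-1-l}$, so only $w_1$ and $w_2$ are needed.

## V. Integration over the non-zero-momentum modes

### A. Wire

For real $s$, Eq. (4.6) gives $I_F=2f_F$ and $\mathrm{Re}\,I_B=-f_B$, where

$$
f_\alpha(s;a,b)=\mathbb E\,\frac{\sin\pi sr_\alpha}{\pi sr_\alpha}.\tag{5.1}
$$

Each function is determined by one of the single-variable equations (3.5), evaluated at $x=b$:

$$
f_F=\tfrac12\int_{-1}^1\psi_F\,d\lambda_F,\qquad f_B=-\mathrm{Re}\int_1^\infty\psi_B\,d\lambda_B .
$$

The length $r_F$ is the end-to-end distance of a Kratky–Porod worm-like chain, and $r_B$ is its hyperbolic counterpart. For constant $c$, the function $f_F$ is the one found in Ref. [14] for characteristic polynomials.

The behavior at small $s$ is elementary. From $\mathcal L_B\lambda_B=2\lambda_B$ and $\mathcal L_F\lambda_F=-2\lambda_F$ we have

$$
\mathbb E\,\mathbf n_\alpha(x)\cdot\mathbf n_\alpha(y)=\exp\Big(\pm2\int_x^yc\Big),\qquad x<y,
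$$

with the upper sign for $B$. All moments of $r_\alpha$ are finite, so we may expand (5.1):

$$
f_Bf_F=1-\frac{2\pi^2s^2}{3}\iint_{a<x<y<b}dx\,dy\,\cosh\Big(2\int_x^yc\Big)+O(s^4).\tag{5.2}
$$

### B. Sample of arbitrary shape

We use the rational parametrization $\tilde Q=(1-W/2)\Lambda(1-W/2)^{-1}$, with off-diagonal blocks $W_{12}=2Z$ and $W_{21}=2\tilde Z$. Put $\gamma=2\pi D/\Delta$ and $\mathrm{Str}=-\mathrm{str}$. The quadratic and quartic parts of the action are

$$
S_2=\overline{\mathrm{Str}\big[\gamma\nabla Z\nabla\tilde Z-\hat z\,(Z\tilde Z+\tilde ZZ)\big]},
$$

$$
S_4=\overline{\mathrm{Str}\big[\gamma Z\tilde Z\,\nabla Z\nabla\tilde Z+\gamma\tilde ZZ\,\nabla\tilde Z\nabla Z-\hat z\,(Z\tilde Z)^2-\hat z\,(\tilde ZZ)^2\big]}.\tag{5.3}
$$

Through two loops the Jacobian equals 1 and $Z$ contains only non-zero modes (Appendix B).

The Gaussian integral gives

$$
e^{w_1}=\prod_{n\ne0}\left[1-\frac{(z_B-z_F)^2}{(2\pi\epsilon_n-z_B-z_F)^2}\right]^{-1}.\tag{5.4}
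$$

The two-loop term is $w_2=-\langle S_4\rangle$, averaged with the weight $e^{-S_2}$. The entry $Z_{\alpha\beta}$ has the propagator

$$
P_{\alpha\beta}(\mathbf r,\mathbf r')=V\sum_{n\neq0}\frac{\phi_n(\mathbf r)\phi_n(\mathbf r')}{2\pi\epsilon_n-z_\alpha-z_\beta},
$$

and a closed index line carries the sign $\sigma_B=1$ or $\sigma_F=-1$. At coinciding points we put $p=P$ and $q=\gamma\nabla\cdot\nabla'P$. A contraction with a single gradient then equals $\frac12\nabla p$.

Each vertex in (5.3) has two contractions. In one, the two propagators share their retarded index, and in the other they share their advanced index. The two classes give equal sums, so

$$
\langle S_4\rangle=2\sum_{\alpha\beta\beta'}\sigma_\alpha\sigma_\beta\sigma_{\beta'}\;
\overline{\,p_{\alpha\beta}\big[q_{\alpha\beta'}-(z_\alpha+z_{\beta'})p_{\alpha\beta'}\big]+\frac\gamma4\nabla p_{\alpha\beta}\cdot\nabla p_{\alpha\beta'}}.\tag{5.5}
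$$

The eigenvalue equation gives $\gamma(\nabla\phi_n)^2=\frac\gamma2\nabla^2\phi_n^2+2\pi\epsilon_n\phi_n^2$. The square bracket in (5.5) is therefore

$$
\frac\gamma2\nabla^2p_{\alpha\beta'}+V\sum_{n\ne0}\phi_n^2 .
$$

The last term does not depend on $\beta'$ and drops out of the sum. We integrate the first by parts, which produces no surface term, and obtain

$$
w_2=\frac\gamma2\;\overline{\big[\nabla(p_{BB}-p_{BF})\big]^2-\big[\nabla(p_{FF}-p_{BF})\big]^2}.\tag{5.6}
$$

It remains to evaluate these expressions at the two points that appear in (4.12). At $z_B=z_F$ the term $w_2$ has a zero of third order, so it does not contribute to $\Phi$. Thus

$$
\Phi(z,z)=\frac1{4\pi^2}\sum_{n\neq0}\frac1{(\epsilon_n-is)^2}+O(1/g^4).\tag{5.7}
$$

At $z_B=-z_F=i\pi s$ the two squares in (5.6) are complex conjugates, so $w_2$ is purely imaginary:

$$
e^{w_1(z,-z)}=\prod_{n\ne0}\frac{\epsilon_n^2}{\epsilon_n^2+s^2},\qquad w_2(z,-z)=i\vartheta(s),\tag{5.8}
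$$

$$
\vartheta(s)=\frac{D}{2\pi\Delta}\,\mathrm{Im}\int\frac{d\mathbf r}V\,(\nabla\chi)^2,\qquad
\chi(\mathbf r)=V\sum_{n\ne0}\phi_n^2(\mathbf r)\left(\frac1{\epsilon_n-is}-\frac1{\epsilon_n}\right).\tag{5.9}
$$

A short-distance cutoff is understood in the intermediate steps, but the phase $\vartheta$ does not need it in dimensions $d\le3$. The sum for $\chi$ converges, and $\nabla\chi$ stays bounded near a wall. For example, at distance $h$ from a wall in $d=3$, the image term has the form $(e^{-\mu h}-1)/h$ with constant $\mu$.

## VI. Result and summary

Equations (2.4), (4.4) and (5.1) give, for a wire of any length and profile,

$$
\boxed{\;R(s)=\delta(s)+1-\frac{d^2}{ds^2}\left[s^2\iint_{0<a<b<1}da\,db\;f_B(s;a,b)\,f_F(s;a,b)\right].\;}\tag{6.1}
$$

No expansion in $1/g$ or in $s$ has been made. For a uniform wire the double integral reduces to $\int_0^1dt\,(1-t)$ with $t=b-a$. At $c=0$ we have $r_B=r_F=t$, and (6.1) becomes the Wigner–Dyson function $\delta(s)+1-\sin^2\pi s/(\pi s)^2$.

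Integrating twice gives the variance of the number of levels in an interval of width $s\Delta$:

$$
\Sigma^2(s)=s-2s^2\iint_{a<b}da\,db\;f_Bf_F .\tag{6.2}
$$

As $c\to\infty$ the hyperbolic path escapes to infinity, so $r_B\to\infty$ and $f_B\to0$, while $|f_F|\le1$. We then recover the Poisson value $\Sigma^2=s$.

Inserting (5.2) in (6.1), we find for small $s\neq0$

$$
R(s)=8\pi^2s^2\iint_{0<x<y<1}dx\,dy\;x(1-y)\cosh\Big(2\int_x^yc\Big)+O(s^4).
$$

For a uniform wire this is

$$
R(s)=\pi^2s^2\,\frac{\sinh^2c-c^2}{c^4}+O(s^4),\qquad c=\frac L\xi=\frac1{2\pi g}.\tag{6.3}
$$

Level repulsion is thus quadratic at every finite length. For a short wire the fraction is $\frac13+\frac{2}{45}c^2+\frac1{315}c^4+\dots$. Its second term reproduces the KM correction $s^2\sum_{n\ne0}\epsilon_n^{-2}=s^2/(90g^2)$. For a long wire it grows as $e^{2c}/(4c^4)$, which reflects the exponentially small splitting of states localized at opposite ends.

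For a metallic sample of arbitrary shape, Eqs. (4.12), (5.7) and (5.8) give, for $s\ne0$,

$$
\boxed{\;R(s)=1-\frac1{4\pi^2}\frac{d^2}{ds^2}\ln\tilde{\mathcal D}(s)+\frac{\cos\big[2\pi s+\vartheta(s)\big]}{2\pi^2}\,\tilde{\mathcal D}(s)+O(1/g^4).\;}\tag{6.4}
$$

Here $\tilde{\mathcal D}(s)=s^{-2}\prod_{n\ne0}(1+s^2/\epsilon_n^2)^{-1}$ is the spectral determinant, and $\vartheta$ is given by (5.9). Setting $\vartheta=0$ returns the formula of AA and MI. The phase is $1/g$ times a function of $s/g$, so it changes $R$ by $O(1/g^3)$ at $s\sim g$.

Unlike the lower orders, this correction involves the eigenfunctions of the diffusion operator as well as its eigenvalues. On a torus $\chi$ is constant, so $\vartheta=0$ and the AA formula holds with error $O(1/g^4)$. In general, for $s\ll g$,

$$
\vartheta\simeq-\frac{Ds^3}{\pi\Delta}\;\overline{\nabla\chi_2\cdot\nabla\chi_3},\qquad \chi_m=V\sum_{n\ne0}\frac{\phi_n^2}{\epsilon_n^m}.
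$$

In a rectangular sample with reflecting walls, $\chi_2$ and $\chi_3$ contain the same cosine harmonics with positive coefficients. Hence $\vartheta$ does not vanish, and the error $O(1/g^3)$ of MI cannot be reduced without it. Appendix C recovers the same phase for a uniform wire by expanding the exact solution.

Both results are statements about the $\sigma$ model. Equation (6.1) is exact within it. Equation (6.4) has the same perturbative status as the result of MI: it is an expansion in $1/g$ whose coefficients are smooth functions of $s/g$ on the whole real axis, and for $d\ge2$ the omitted terms may depend on the cutoff. The exact solution relies on the identity (3.4) and on the wire having two ends, so it does not cover rings. We have not treated the orthogonal and symplectic classes.

## Appendix A: Convergence and uniqueness

Fix $z<0$ and $a\le x\le b$, and let $t=b-a$. Let $\ell$ be the largest hyperbolic distance between $\mathbf n_B(x)$ and $\mathbf n_B(y)$ for $y\in[a,b]$.

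The distribution of $\ell$ does not depend on the starting point, and it has a Gaussian tail on the scale $\sqrt t$. For fixed $m$ we therefore have $\mathbb E\,e^{m\ell}=O(1)$ and $\mathbb E\sinh m\ell=O(\sqrt t)$. The triangle inequality gives

$$
e^{-\ell}\le\lambda_B(y)/\lambda_B\le e^{\ell},\qquad r_B\le te^\ell .
$$

In particular, all moments of $r_B$ are finite.

The fermionic factor in (4.1) is $1+O(t)$. Hence

$$
\big|\Psi_{ax}\Psi_{bx}-e^{ztu}\big|\le\mathrm{const}\cdot\mathbb E\Big[e^{zt\lambda_Be^{-\ell}}-e^{zt\lambda_Be^{\ell}}+t\,e^{zt\lambda_B}\Big].
$$

We multiply by $u^m\le(2\lambda_B)^m$ and extend the integral to $0<\lambda_B<\infty$. This gives

$$
\int d^2\lambda\;u^m\big|\Psi_{ax}\Psi_{bx}-e^{ztu}\big|\le\frac{\mathrm{const}}{t^{m+1}}\big[\mathbb E\sinh(m+1)\ell+t\big]=O(t^{-m-1/2}).\tag{A1}
$$

The second term of (3.7) has $m=0$. The third has $m=1$ and gains a factor $t$ from the integral over $x$. Both are $O(t^{-1/2})$, which is integrable over $a$ and $b$. The change in the order of integration leading to (4.3) is therefore allowed.

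The same bound on $\lambda_B(y)$, with $\ell$ taken over the whole wire, gives $u\int da\,\Psi_{ax}\le\mathrm{const}\cdot\mathbb E\,e^\ell$. The functions (3.6) are thus bounded.

For uniqueness, let $f$ be the difference of two bounded regular solutions for $Y^<$. It vanishes at $x=0$ and at $u=0$. By (3.4), $\mathcal Lu=0$, so for any $\varepsilon>0$

$$
(\partial_x-c\mathcal L-zu)(\pm f-\varepsilon u)=\varepsilon zu^2<0\qquad(u>0).
$$

The function $\pm f-\varepsilon u$ is negative at large $\lambda_B$. If it were positive anywhere, it would have a positive maximum, and there the left side would be nonnegative. This also holds on the edges $\lambda_B=1$ and $\lambda_F=\pm1$, where the normal diffusion vanishes and the drift points inward. We conclude that $|f|\le\varepsilon u$ for every $\varepsilon$, so $f=0$. The argument for $Y^>$ is the same.

## Appendix B: Calculation of the Jacobian

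The measure is flat in the variables $Z$ and $\tilde Z$ [2]. We impose condition (ii) by delta functions of the off-diagonal blocks of $\hat Q=\overline{\tilde Q}$. This produces two superdeterminants.

The first is the Faddeev–Popov factor. It is the superdeterminant of the map

$$
X_{12}\mapsto\hat Q_{11}X_{12}-X_{12}\hat Q_{22},
$$

together with the corresponding map for $X_{21}$.

The second comes from solving the constraint $\overline{Z(1-\tilde ZZ)^{-1}}=0$ for the homogeneous component $Z_0=-\overline{Z\tilde ZZ}+\dots$. It is the inverse superdeterminant of

$$
\delta Z_0\mapsto\delta Z_0+\delta Z_0\,\overline{\tilde ZZ}+\overline{Z\tilde Z}\,\delta Z_0+\overline{Z\,\delta\tilde Z_0\,Z}+\dots,
$$

together with the corresponding map for $\delta\tilde Z_0$.

Up to sign, a map $X\mapsto AXB$ has supertrace $\mathrm{str}\,A\;\mathrm{str}\,B$. The logarithms of both superdeterminants are therefore series in products of supertraces, as used in Sec. IV B.

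At second order in $Z$, every diagonal term has $A=1$ or $B=1$, and $\mathrm{str}\,1=0$. The Jacobian is thus $1+O(Z^4)$. It carries no factor of $g$, so it first contributes to $w$ at order $1/g^2$. The component $Z_0$ is cubic and changes the action only at sixth order in the non-zero modes, which also contributes at order $1/g^2$. Neither affects $w_1$ or $w_2$.

## Appendix C: Comparison of the two results

For a uniform wire put $\kappa^2=-2cz=-is/g$ and $y=2x-1$. The Green function of the interval gives $g\,\partial_x\chi=\sinh\kappa y/\sinh\kappa-y$. Equation (5.9) becomes

$$
\vartheta=c\,\mathrm{Im}\int_0^1dy\left(\frac{\sinh\kappa y}{\sinh\kappa}-y\right)^2
=\frac1{2\pi g}\,\mathrm{Im}\left[\frac2{\kappa^2}-\frac{3\coth\kappa}{2\kappa}-\frac1{2\sinh^2\kappa}\right].\tag{C1}
$$

As a check, we expand the exact result (4.4) at small $c$ and fixed $\kappa$. The factor $I_B$ is an ordinary path integral over one complex field. Keeping only the index $B$ in (5.5) and including the homogeneous mode, we find $I_B=-e^{zt}\varphi(z,c)/(zt)$, where

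$$
\ln\varphi=\ln\frac{\kappa t}{\sinh\kappa t}+\frac{ct}2\left[\int_0^1dy\,\frac{\sinh^2\kappa ty}{\sinh^2\kappa t}+\mathrm{const}\right]+O(c^2).
$$

The constant cancels below. As differential expressions $\mathcal L_F=-\mathcal L_B$, so the two poles of the sphere give

$$
I_F=\frac{e^{zt}\varphi(z,-c)-e^{-zt}\varphi(-z,-c)}{zt}.
$$

In the smooth part of $z^2I_BI_F$ the terms of order $c$ cancel, leaving $\kappa^2/\sinh^2\kappa t$. Its contribution to $C-C^0$ is

$$
\partial_z^2\int_0^1dt\,(1-t)\left(\frac{\kappa^2}{\sinh^2\kappa t}-\frac1{t^2}\right)=-\partial_z^2\ln\frac{\sinh\kappa}\kappa .
$$

This equals $4\Phi(z,z)$ as given by (5.7).

The oscillating part comes from the end point $t=1$. Put $A=\varphi(z,c)\,\varphi(z,-c)$. Integration by parts gives

$$
C_{\rm osc}=-\frac{e^{2z}}{z^2}\Big[A+\frac1z(z\partial_z-t\partial_t)A+O(c^2)\Big]_{t=1}.
$$

To leading order $A=|\kappa/\sinh\kappa|^2=s^2\tilde{\mathcal D}$. The relative correction of order $c$ is

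$$
2i\,\mathrm{Im}\left[\frac c2\int_0^1dy\,\frac{\sinh^2\kappa y}{\sinh^2\kappa}+c\,\frac{1-\kappa\coth\kappa}{\kappa^2}\right].
$$

Since $\int_0^1dy\;y\sinh\kappa y/\sinh\kappa=(\kappa\coth\kappa-1)/\kappa^2$, this equals $i\vartheta$ with $\vartheta$ given by (C1). Equations (6.1) and (6.4) therefore agree through order $1/g^3$.
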